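\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Em}{\mathscr E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ue}{\overline{\mathsf e}}
\newcommand{\lowe}{\underline{\mathsf e}}
\newcommand{\uT}{\overline{\Theta}}
\newcommand{\lT}{\underline{\Theta}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb E}

\title[Orbits of maximal emergence]{Orbits of maximal emergence for subshifts with specification: the sharp rate and the pressure spectrum}
\author{Claude}
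\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Nakano and Zelerowicz proved that the points of a mixing subshift of finite type with super-polynomial pointwise emergence carry full topological pressure. We find the optimal form of this theorem, for every subshift $X$ with specification and every continuous potential. Let $D=\dim_H X$. The points whose emergence is at least $\exp g(\epsilon)$ at all small scales carry full pressure if and only if $g(\epsilon)=o(\epsilon^{-D})$. At the critical rate $\exp((\theta/\epsilon)^D)$, the loss of entropy is comparable to $\theta^2$. We also prove an exact formula that expresses the pressure spectrum of the parameter $\theta$ through its entropy spectrum. It shows that the loss of pressure is quadratic in $\theta$ if the measure of maximal entropy is an equilibrium state, and is exactly linear for small $\theta$ otherwise.
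\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a continuous map $f$ of a compact metric space $X$. We write $\cP(X)$ for the space of Borel probability measures on $X$ with the first Wasserstein metric $d$, and $\cP_f(X)$ for the subset of invariant measures. The statistics of the orbit of $x\in X$ are recorded by the empirical measures
\[
\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)},\qquad n\ge1 .
\]
Their accumulation points form a non-empty compact connected set $\cA_x\subset\cP_f(X)$, and $x$ is called \emph{irregular} when $\cA_x$ has more than one element.

No invariant measure charges the irregular points, yet they often form a set that is as large as possible for dimension theory. They have full topological entropy and full Hausdorff dimension in the full shift, by Pesin and Pitskel' \cite{PP84}, and in mixing subshifts of finite type, by Barreira and Schmeling \cite{BS}. We refer to \cite{CKS,Th} for maps with specification and to \cite{FP} for the large intersection property.

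The degree of irregularity of an orbit can be measured by the size of $\cA_x$. Following Berger's work on emergence \cite{Be17}, Kiriki, Nakano and Soma \cite{KNS} introduced the \emph{pointwise emergence} of $x$ at scale $\epsilon$. It is given by
\[
\Em_x(\epsilon)=N(\epsilon,\cA_x),
\]
where $N(\epsilon,K)$ is the least number of closed $\epsilon$-balls of $\cP(X)$ needed to cover $K$. Nakano and Zelerowicz \cite[Theorem 1.1]{NZ} proved that, in a mixing subshift of finite type, the points with
\begin{equation}\label{eq:superpoly}
\lim_{\epsilon\to0}\frac{\log\Em_x(\epsilon)}{-\log\epsilon}=\infty
\end{equation}
carry full entropy, full Hausdorff dimension and full pressure for H\"older potentials. Ji, Chen and Lin \cite{JCL} treated continuous potentials and subshifts with non-uniform structure, again for the rate \eqref{eq:superpoly}, and Zelerowicz \cite{Ze} considered diffeomorphisms with a hyperbolic measure. See \cite{HLT} and the references in \cite[Section 1.1]{Be26} for further work on high or prescribed pointwise emergence.

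Emergence can grow much faster than \eqref{eq:superpoly} requires. Berger and Bochi \cite{BB} showed that $\log\log N(\epsilon,\cP(X))/(-\log\epsilon)$ tends to the box dimension of $X$, when the latter exists. For subshifts with specification, $\Em_x$ has this same order on a residual set \cite[Section 1.5]{KNS}. The points found there satisfy $\cA_x=\cP_f(X)$, and such points form a set of zero entropy. In this paper we determine exactly how much emergence is compatible with full pressure, and how much pressure is lost beyond that threshold.

From now on $X\subset\{1,\dots,\kappa\}^{\mathbb N}$ is a subshift with more than one point, and $f$ is the left shift. As in \cite{NZ}, we fix $\beta>1$ and use the metric
\[
d_X(x,y)=\sum_{j\ge1}|x_j-y_j|\,\beta^{-j}.
\]
We assume that $X$ has \emph{specification}: there is $\tau\ge1$ such that for any admissible words $u,v$ there is a word $w$ of length $\tau$ with $uwv$ admissible. Mixing subshifts of finite type and mixing sofic shifts have this property. We put
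\[
h=\htop(X)>0,\qquad D=\dim_H X=\frac{h}{\log\beta},
\]
and denote by $m$ the unique measure of maximal entropy. The Pesin--Pitskel' pressure of a potential $\varphi$ on a set $Z$ is denoted by $P_Z(\varphi)$. Our first result identifies the threshold.

\begin{thm}\label{thm:main}
Let $X$ be a subshift with specification and let $\varphi:X\to\mathbb R$ be continuous.
\begin{enumerate}
\item There is $C>0$ such that $\log\Em_x(\epsilon)\le C\epsilon^{-D}$ for all $x\in X$ and $\epsilon>0$. The set
\[
E_{\max}=\Big\{x\in X\ \Big|\ \liminf_{\epsilon\to0}\epsilon^D\log\Em_x(\epsilon)>0\Big\}
\]
satisfies $\htop(E_{\max})=h$, $\dim_HE_{\max}=D$ and $P_{E_{\max}}(\varphi)=P_X(\varphi)$.
\item Let $g:(0,1)\to[0,\infty)$ be any function. The set
\[
\{x\in X\mid \log\Em_x(\epsilon)\ge g(\epsilon)\text{ for all sufficiently small }\epsilon\}
\]
has pressure $P_X(\varphi)$ if and only if $\lim_{\epsilon\to0}\epsilon^Dg(\epsilon)=0$.
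\end{enumerate}
\end{thm}

To describe the critical rate, we define the \emph{upper and lower emergence types}
\[
\ue(x)=\limsup_{\epsilon\to0}\epsilon\,(\log\Em_x(\epsilon))^{1/D},\qquad
\lowe(x)=\liminf_{\epsilon\to0}\epsilon\,(\log\Em_x(\epsilon))^{1/D}.
\]
Type $\theta$ corresponds to the growth $\exp((\theta/\epsilon)^D)$. Let
\[
\theta_*=\sup_{x\in X}\ue(x)\in(0,\infty),\qquad E(\theta)=\{x\in X\mid\ue(x)=\theta\}.
\]
Our second result is a multifractal analysis of these level sets.

\begin{thm}\label{thm:spectrum}
Let $X$ be a subshift with specification. There is $C\ge1$ such that the following holds for every $\theta\in(0,\theta_*]$.
\begin{enumerate}
\item We have $C^{-1}\theta^2\le h-\htop(E(\theta))\le C\theta^2$.
\item For every continuous $\varphi:X\to\mathbb R$,
\begin{equation}\label{eq:spectrum}
P_{E(\theta)}(\varphi)=\max_{\theta/\theta_*\le t\le1}
\Big\{(1-t)P_X(\varphi)+t\Big(\htop\big(E(\theta/t)\big)+\int\varphi\,dm\Big)\Big\}.
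\end{equation}
The set $\{x\mid\ue(x)\ge\theta\}$ has the same pressure as $E(\theta)$.
\end{enumerate}
\end{thm}

Since $\dim_HZ=\htop(Z)/\log\beta$ for all $Z\subset X$, the codimension of $E(\theta)$ is also comparable to $\theta^2$. By \eqref{eq:spectrum}, the whole spectrum depends on $\varphi$ only through the two numbers $P_X(\varphi)$ and $\int\varphi\,dm$. In Section \ref{s:app} we deduce that the loss of pressure is quadratic in $\theta$ when $m$ is an equilibrium state of $\varphi$, and is exactly linear for small $\theta$ otherwise. There we also realize the intermediate growth rates on sets of full pressure, and extend the large intersection result of \cite{NZ} to $E_{\max}$.

The variational principle for saturated sets \cite{PS,PC,ZC} reduces both theorems to the study of the covering numbers of the sets of invariant measures whose free energy is close to $P_X(\varphi)$. This study has two parts. First, we show that an entropy deficit $s$ allows perturbations of $m$ of relative size $\sqrt s$ on words of length $n$, in about $e^{nh}$ independent directions, and allows no more. Second, we show that at the rate $\epsilon^{-D}$ covering numbers see only the stretches of orbits that are typical for $m$. Cutting out these stretches and joining them together gives \eqref{eq:spectrum}, in which $t$ is the proportion of time that they occupy.

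\begin{remark}
The weaker statement that the points with $\log\Em_x(\epsilon)=\epsilon^{-D+o(1)}$ carry full pressure can be assembled from known results. One applies Theorem \ref{thm:sat} below to a small homothetic copy of $\cP_f(X)$, of the kind used in \cite[Theorem A]{KNS}, together with the estimate of \cite[Section 1.5]{KNS}. To our knowledge, the rate without error term, the converse in Theorem \ref{thm:main} (2), and Theorem \ref{thm:spectrum} are new even for the full shift.
\end{remark}

\begin{remark}
We do not compute $\theta_*$ or the function $\theta\mapsto\htop(E(\theta))$ in closed form. The exact formula \eqref{eq:spectrum} concerns the upper type. For the lower type we determine the loss of pressure up to a factor independent of $\theta$ and $\varphi$ (Corollary \ref{cor:loss}).
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:prelim} collects the facts we need about words, pressure and covering numbers. In Section \ref{s:deficit} we state two results on sets of invariant measures (Theorems \ref{thm:sqrt} and \ref{thm:reduction}) and derive Theorems \ref{thm:main} and \ref{thm:spectrum} from them. Section \ref{s:app} contains applications. Theorem \ref{thm:sqrt} is proved in Section \ref{s:1} and Theorem \ref{thm:reduction} in Section \ref{s:2}.

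\section{Pressure and covering numbers}\label{s:prelim}

The letters $C$ and $c$ denote positive constants that depend only on $X$ and its metric, and may change from line to line. We write $H$ for Shannon entropy, $\KL(\cdot\|\cdot)$ for relative entropy and $\E$ for expectation. The entropy of $\mu\in\cP_f(X)$ is denoted by $h_\mu$. The map $\mu\mapsto h_\mu$ is affine and upper semicontinuous.

\subsection{Words}
Let $\cL_n$ be the set of admissible words of length $n$, let $\cL=\bigcup_{n\ge0}\cL_n$, and let $[w]\subset X$ be the cylinder of $w$. By Bowen's theorem \cite{Bo} (see also \cite{CT}), the measure of maximal entropy $m$ is unique and ergodic, and there is $Q\ge1$ such that
\begin{equation}\label{eq:gibbs}
Q^{-1}e^{-nh}\le m[w]\le Qe^{-nh}\quad(w\in\cL_n),\qquad e^{nh}\le\#\cL_n\le Qe^{nh}.
\end{equation}
Note that $e^{nh}=\beta^{nD}$.

A non-empty word $\omega\in\cL$ is \emph{synchronizing} if $u\omega,\omega v\in\cL$ implies $u\omega v\in\cL$. Such a word exists by an argument of Bertrand \cite{Ber}: choose $u_0,v_0\in\cL$ for which the set $\{w\in\cL_\tau\mid u_0wv_0\in\cL\}$ is as small as possible. Extending $u_0$ to the left and $v_0$ to the right cannot change this set, so $\omega=u_0wv_0$ is synchronizing for any $w$ in it. We fix $\omega$ for the rest of the paper.

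Every $z\in\cL$ that contains $\omega$ is also synchronizing. For such $z$ and each $v\in\cL$ we fix $w,w'\in\cL_\tau$ with $zwvw'z\in\cL$, and put
\[
\langle v\rangle_z=zwvw'.
\]
All concatenations of words $\langle v\rangle_z$ with the same $z$ are then admissible.

Let $W$ be a random word of fixed length $\ell$ such that all concatenations of its values are admissible. If $\tilde\nu$ is the law of an infinite concatenation of independent copies of $W$, we call $\ell^{-1}\sum_{j=0}^{\ell-1}f^j_*\tilde\nu$ the \emph{block measure} of $W$. It is invariant and its entropy is $H(W)/\ell$.

\subsection{Topological pressure}
For a continuous $\varphi$ and $u\in\cL_n$, let $\Phi(u)=\sup_{x\in[u]}\sum_{j=0}^{n-1}\varphi(f^jx)$. The pressure $P_Z(\varphi)$ is the infimum of the $t\in\mathbb R$ for which
\[
\lim_{n\to\infty}\inf\Big\{\sum_ie^{\Phi(u_i)-t|u_i|}\ \Big|\ Z\subset\bigcup_i[u_i],\ |u_i|\ge n\Big\}=0,
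\]
and $\htop(Z)=P_Z(0)$. It is monotone and countably stable in $Z$, see \cite{Pe}, and
\[
P_X(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{u\in\cL_n}e^{\Phi(u)}=\max_{\mu\in\cP_f(X)}\Big(h_\mu+\int\varphi\,d\mu\Big).
\]
We call $h_\mu+\int\varphi\,d\mu$ the free energy of $\mu$.

The next theorem is due to Pfister and Sullivan \cite{PS} for $\varphi=0$ and to Pei and Chen \cite{PC} in general. It is also a special case of \cite[Theorem 1.2]{ZC}.

\begin{thm}\label{thm:sat}
Let $\varphi$ be continuous and let $K\subset\cP_f(X)$ be non-empty, compact and connected. Then the pressure of $\varphi$ on $\{x\mid\cA_x=K\}$ equals $\inf_{\mu\in K}(h_\mu+\int\varphi\,d\mu)$. In particular, this set is non-empty.
\end{thm}

For a closed set $F\subset\cP(X)$, let $\cL_n(F)$ be the set of $u\in\cL_n$ such that $\delta^n_x\in F$ for some $x\in[u]$. We use the standard large deviation bound
\begin{equation}\label{eq:ld}
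\limsup_{n\to\infty}\frac1n\log\sum_{u\in\cL_n(F)}e^{\Phi(u)}\le\sup_{\mu\in F\cap\cP_f(X)}\Big(h_\mu+\int\varphi\,d\mu\Big).
\end{equation}
For convex $F$ this is given by Misiurewicz's proof of the variational principle \cite[Theorem 9.10]{Wa}, since the measure constructed there then lies in $F$. The general case follows by covering $F$ with finitely many small closed balls and using upper semicontinuity. Taking $\varphi=0$ and using the uniqueness of $m$, we get
\begin{equation}\label{eq:atypical}
m\notin F\quad\Longrightarrow\quad\#\cL_n(F)=O(e^{nh'})\ \text{ for some }h'\in(0,h).
\end{equation}

\subsection{Covering numbers}
Put $B=(\kappa-1)/(\beta-1)$. A cylinder of length $n$ has diameter at most $B\beta^{-n}$, and distinct cylinders of length $n$ are at distance at least $\beta^{-n}$. For a finite signed measure $\lambda$, define
\[
\|\lambda\|_n=\sum_{w\in\cL_n}|\lambda[w]|,\qquad
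\|\lambda\|=\sup\Big\{\int\psi\,d\lambda\ \Big|\ \mathrm{Lip}(\psi)\le1,\ |\psi|\le B\Big\}.
\]
If $\pi$ is a coupling of two positive measures $\mu,\nu$ of equal mass, then $\|\mu-\nu\|\le\int d_X\,d\pi$. For probability measures, $d(\mu,\nu)$ is by definition the minimum of these integrals, and $d(\mu,\nu)=\|\mu-\nu\|$ by Kantorovich--Rubinstein duality. We have the familiar bounds (cf.\ \cite{WB})
\begin{equation}\label{eq:scales}
d(\mu,\nu)\ge\tfrac12\beta^{-n}\|\mu-\nu\|_n,\qquad \|\lambda\|\le B\beta\sum_{j\ge0}\beta^{-j}\|\lambda\|_j .
\end{equation}
The first holds because every coupling moves mass at least $\frac12\|\mu-\nu\|_n$ between distinct cylinders of length $n$. For the second, let $\psi_j$ be constant on each cylinder of length $j$ and equal to $\psi$ at one of its points. Then $\psi=\psi_0+\sum_{j\ge1}(\psi_j-\psi_{j-1})$, with $|\psi_0|\le B$ and $|\psi_j-\psi_{j-1}|\le B\beta^{1-j}$.

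The next lemma is a quantization scale by scale, in the manner of Kolmogorov and Tikhomirov \cite{KT}.

\begin{lem}\label{lem:quant}
Let $V_j$, $j\ge0$, be normed spaces of finite dimensions $k_j$, and let $R>0$ and $n\ge0$. The set of sequences $(v_j)$ with $v_j\in V_j$ and $\|v_j\|\le R$ can be divided into at most
\[
\exp\Big(C\sum_{j=0}^n(n-j+1)k_j\Big)
\]
sets of diameter at most $CR\beta^{-n}$ for the norm $\sum_j\beta^{-j}\|v_j\|$.
\end{lem}

\begin{proof}
For $j\le n$ let $r_j=\beta^{j-n}(n-j+1)^{-2}$. By comparison of volumes, the ball of radius $R$ in $V_j$ can be divided into at most $(1+2/r_j)^{k_j}\le e^{C(n-j+1)k_j}$ sets of diameter at most $2Rr_j$. Two sequences that lie in the same set for each $j\le n$ are at distance at most $\sum_{j\le n}2Rr_j\beta^{-j}+\sum_{j>n}2R\beta^{-j}\le CR\beta^{-n}$.
\end{proof}

\begin{lem}\label{lem:ball}
For all $R,\rho>0$, the signed measures of total variation at most $R$ can be divided into at most $\exp(C(R/\rho)^D)$ sets of $\|\cdot\|$-diameter at most $\rho$. In particular, $\log N(\epsilon,\cP(X))\le C\epsilon^{-D}$.
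\end{lem}

\begin{proof}
If $\rho\ge2BR$, one set suffices. Otherwise, apply Lemma \ref{lem:quant} to $v_j=(\lambda[w])_{w\in\cL_j}$ with the $\ell^1$ norm. By \eqref{eq:gibbs} and \eqref{eq:scales}, we obtain at most $\exp(C\beta^{nD})$ sets of diameter at most $CR\beta^{-n}$. Take the least $n\ge0$ for which this last bound is at most $\rho$.
\end{proof}

\section{Measures with small deficit}\label{s:deficit}

For a non-empty $K\subset\cP(X)$, define $\ue(K)$ and $\lowe(K)$ as the upper and lower limits of $\epsilon(\log N(\epsilon,K))^{1/D}$ as $\epsilon\to0$. They are monotone in $K$ and finite by Lemma \ref{lem:ball}. The types of a point $x$ are those of $\cA_x$.

\begin{dfn}
Let $\varphi$ be continuous. The \emph{deficit} of $\mu\in\cP_f(X)$ is
\[
\df_\varphi(\mu)=P_X(\varphi)-h_\mu-\int\varphi\,d\mu\ \ge0 .
\]
We put $\Delta=\Delta(\varphi)=\df_\varphi(m)$ and, for $\eta\ge0$,
\[
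K_\varphi(\eta)=\{\mu\in\cP_f(X)\mid\df_\varphi(\mu)\le\eta\}.
\]
The upper and lower types of $K_\varphi(\eta)$ are denoted by $\uT_\varphi(\eta)$ and $\lT_\varphi(\eta)$.
\end{dfn}

The sets $K_\varphi(\eta)$ are non-empty, compact and convex. For the zero potential, $K_0(s)=\{\mu\mid h_\mu\ge h-s\}$, so that $K_0(0)=\{m\}$ and $K_0(h)=\cP_f(X)$. The following lemma explains their role.

\begin{lem}\label{lem:var}
Let $\eta\ge0$. The set $\{x\mid\cA_x=K_\varphi(\eta)\}$ has pressure at least $P_X(\varphi)-\eta$. The set $\{x\mid\cA_x\not\subset K_\varphi(\eta)\}$ has pressure at most $P_X(\varphi)-\eta$.
\end{lem}

\begin{proof}
The first claim follows from Theorem \ref{thm:sat}. Let $F_k$ be the set of probability measures at distance at least $1/k$ from $K_\varphi(\eta)$, and let $Z_k$ be the set of $x$ with $\delta_x^n\in F_k$ for infinitely many $n$. The second set is contained in $\bigcup_kZ_k$. For every $n_0$, the cylinders of the words in $\bigcup_{n\ge n_0}\cL_n(F_k)$ cover $Z_k$. By \eqref{eq:ld}, the series $\sum_n\sum_{u\in\cL_n(F_k)}e^{\Phi(u)-tn}$ converges for $t>P_X(\varphi)-\eta$. Hence $P_{Z_k}(\varphi)\le P_X(\varphi)-\eta$.
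\end{proof}

We now state the two results on which the paper rests. The first concerns the zero potential.

\begin{thm}\label{thm:sqrt}
There are $c,C>0$ and $n_0\in\mathbb N$ with the following properties.
\begin{enumerate}
\item For $0<\delta\le1$ and $n\ge n_0$ there is a finite set $F_{n,\delta}\subset K_0(\delta^2)$ with at least $\exp(ce^{nh})$ elements such that, for all distinct $\mu,\mu'\in F_{n,\delta}$,
\[
d(\mu,\mu')\ge c\delta\beta^{-n}\quad\text{and}\quad d(\mu,m)\le B\beta^{-n}.
\]
\item For $0\le s\le h$ we have $c\sqrt s\le\lT_0(s)\le\uT_0(s)\le C\sqrt s$.
\end{enumerate}
\end{thm}

In particular, $\log N(\epsilon,\cP_f(X))$ is comparable to $\epsilon^{-D}$ for small $\epsilon$.

The second result reduces an arbitrary potential to the zero potential. For $\eta>0$ put
\begin{equation}\label{eq:Psi}
\Psi_\Delta(\eta)=\sup\{t\,\uT_0(s)\mid 0\le t\le1,\ 0\le s\le h,\ t(\Delta+s)\le\eta\}.
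\end{equation}
This function is non-decreasing. Replacing $t$ by $at$ shows that $\Psi_\Delta(a\eta)\ge a\Psi_\Delta(\eta)$ for $0<a\le1$. Hence $\Psi_\Delta$ is continuous on $(0,\infty)$.

\begin{thm}\label{thm:reduction}
Let $\varphi$ be continuous and $\Delta=\Delta(\varphi)$.
\begin{enumerate}
\item If $0<t\le1$, $0\le s\le h$ and $\eta>t(\Delta+s)$, then
\[
\uT_\varphi(\eta)\ge t\,\uT_0(s)\quad\text{and}\quad\lT_\varphi(\eta)\ge t\,\lT_0(s).
\]
\item For every $\eta>0$ we have $\uT_\varphi(\eta)=\Psi_\Delta(\eta)$.
\end{enumerate}
\end{thm}

The proofs are given in Sections \ref{s:1} and \ref{s:2}. We first deduce the main theorems.

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
By Theorem \ref{thm:sat}, $\theta_*=\ue(\cP_f(X))=\uT_0(h)$. Since $t\sqrt s\le\sqrt{ts}$ for $t\le 1$, Theorems \ref{thm:sqrt} and \ref{thm:reduction} give $\uT_\varphi(\eta)=\Psi_\Delta(\eta)\le C\sqrt\eta$ for $\eta>0$. Thus $\uT_\varphi$ is continuous and non-decreasing on $[0,\infty)$, vanishes at $0$, and equals $\theta_*$ for large $\eta$. This applies in particular to $\uT_0$, so the supremum in \eqref{eq:Psi} is attained. For $0<\theta\le\theta_*$ define
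\[
L_\varphi(\theta)=\min\{\eta\mid\uT_\varphi(\eta)\ge\theta\}>0 .
\]
By continuity, $\uT_\varphi(L_\varphi(\theta))=\theta$. Hence every $x$ with $\cA_x=K_\varphi(L_\varphi(\theta))$ lies in $E(\theta)$. On the other hand, if $\ue(x)\ge\theta$ and $0\le\eta<L_\varphi(\theta)$, then $\cA_x\not\subset K_\varphi(\eta)$. Lemma \ref{lem:var} therefore gives
\begin{equation}\label{eq:loss}
P_{E(\theta)}(\varphi)=P_{\{\ue\ge\theta\}}(\varphi)=P_X(\varphi)-L_\varphi(\theta).
\end{equation}
We have $L_0(\theta)\le h$ and $\uT_0(L_0(\theta))=\theta$, so (1) follows from Theorem \ref{thm:sqrt} (2). Finally, Theorem \ref{thm:reduction} (2) yields
\begin{equation}\label{eq:Lmin}
\begin{aligned}
L_\varphi(\theta)&=\min\{t(\Delta+s)\mid 0\le t\le1,\ 0\le s\le h,\ t\,\uT_0(s)\ge\theta\}\\
&=\min_{\theta/\theta_*\le t\le1}t\big(\Delta+L_0(\theta/t)\big).
\end{aligned}
\end{equation}
By \eqref{eq:loss}, $\Delta+L_0(\theta/t)=P_X(\varphi)-\int\varphi\,dm-\htop(E(\theta/t))$, and \eqref{eq:spectrum} follows.
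\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in (1) follows from Lemma \ref{lem:ball}. By Theorem \ref{thm:sqrt} (2) and Theorem \ref{thm:reduction} (1) with $s=h$ and $t$ small, $\lT_\varphi(\eta)>0$ for every $\eta>0$. So $E_{\max}$ contains $\{x\mid\cA_x=K_\varphi(\eta)\}$, and it has full pressure by Lemma \ref{lem:var}. The case $\varphi=0$ gives the entropy and the dimension.

If $\epsilon^Dg(\epsilon)\to0$, then the set in (2) contains $E_{\max}$. Otherwise it is contained in $\{\ue\ge\theta\}$ for some $\theta\in(0,\theta_*]$, and its pressure is less than $P_X(\varphi)$ by \eqref{eq:loss}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Quadratic and linear loss of pressure}
Note that $\Delta(\varphi)=0$ exactly when $m$ is an equilibrium state of $\varphi$.

\begin{cor}\label{cor:loss}
Let $\varphi$ be continuous and $\Delta=\Delta(\varphi)$.
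\begin{enumerate}
\item If $\Delta=0$, then $P_X(\varphi)-P_{E(\theta)}(\varphi)=h-\htop(E(\theta))$ for all $\theta\in(0,\theta_*]$.
\item If $\Delta>0$, then there is $a>0$ such that $P_{E(\theta)}(\varphi)=P_X(\varphi)-a\theta$ for all sufficiently small $\theta>0$.
\item Let $0<\theta\le\lowe(\cP_f(X))$ and let $Z$ be either $\{\ue\ge\theta\}$ or $\{\lowe\ge\theta\}$. Then, with $C$ independent of $\theta$ and $\varphi$,
\[
C^{-1}\le\frac{P_X(\varphi)-P_Z(\varphi)}{\theta^2+\theta\sqrt\Delta+\theta\Delta}\le C .
\]
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:Lmin}, $L_\varphi$ depends only on $\Delta$, which gives (1). If $\Delta>0$, the continuous function $\uT_0(s)/(\Delta+s)$ attains a positive maximum $1/a$ at some $s_1\in[0,h]$. Then $\Psi_\Delta(\eta)=\eta/a$ for $\eta\le\Delta+s_1$, which gives (2).

For the lower bound in (3), it suffices to consider the larger set $\{\ue\ge\theta\}$. Each pair $(t,s)$ in \eqref{eq:Lmin} satisfies $t\sqrt s\ge\theta/C$. So $t(\Delta+s)$ is bounded below by each of
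\[
t^2s\ge\frac{\theta^2}{C^2},\qquad 2t\sqrt{s\Delta}\ge\frac{2\theta\sqrt\Delta}{C},\qquad t\Delta\ge\frac{\theta\Delta}{C\sqrt h}.
\]

For the upper bound, let $Z=\{\lowe\ge\theta\}$. By Theorem \ref{thm:reduction} (1) and Lemma \ref{lem:var}, we have $P_X(\varphi)-P_Z(\varphi)\le t(\Delta+s)$ whenever $0<t\le1$, $0\le s\le h$ and $t\,\lT_0(s)\ge\theta$. Let $c$ be as in Theorem \ref{thm:sqrt}. If $\theta\ge c\sqrt h$, take $t=1$ and $s=h$, and note that $\Delta+h\le C(\theta\Delta+\theta^2)$. Otherwise take
\[
\sqrt s=\min\big\{\sqrt h,\max\{\theta/c,\sqrt\Delta\}\big\},\qquad t=\frac{\theta}{c\sqrt s}\le1 .
\]
Then $t(\Delta+s)\le(\theta/c)(\Delta/\sqrt h+2\sqrt\Delta+\theta/c)$.
\end{proof}

\subsection{Intermediate rates}
We write $g_1\asymp g_2$ if $g_1=O(g_2)$ and $g_2=O(g_1)$ as $\epsilon\to0$.

\begin{cor}
Let $g:(0,1)\to(0,\infty)$ be non-increasing with $g(\epsilon/2)=O(g(\epsilon))$. The set $\{x\mid\log\Em_x\asymp g\}$ is non-empty if and only if
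\[
\log(1/\epsilon)=O(g(\epsilon))\quad\text{and}\quad g(\epsilon)=O(\epsilon^{-D}).
\]
In that case it has full pressure for every continuous potential.
\end{cor}

\begin{proof}
If $x$ belongs to this set, then $\cA_x$ is connected and is not a point, so $\Em_x(\epsilon)\ge\operatorname{diam}(\cA_x)/(2\epsilon)$. Together with Lemma \ref{lem:ball}, this shows that the two conditions are necessary.

Assume that they hold. If $a>0$ is small, then for all large $n$ we can choose $F_n\subset F_{n,1}$ with $\lceil\exp(ag(\beta^{-n}))\rceil$ elements. Let $K$ be the union of the segments joining $m$ to the points of these sets $F_n$. It is connected, and it is compact because the segments of index $n$ have length at most $B\beta^{-n}$. Let $\mu_\varphi$ be an equilibrium state of $\varphi$, and put $K_t=(1-t)\mu_\varphi+tK$ for $0<t\le1$.

The set $K_t$ contains $\#F_n$ points at mutual distances at least $tc\beta^{-n}$. Thus $\log N(\epsilon,K_t)\ge ag(\beta^{-n})$ whenever $n$ is large and $2\epsilon<tc\beta^{-n}$. In the other direction, a single $\epsilon$-ball covers all segments with $B\beta^{-n}\le\epsilon$. There remain $O(\log(1/\epsilon))$ indices $n$. Each has at most $2\exp(ag(\epsilon/B))$ segments, and each segment is covered by $O(1/\epsilon)$ balls. The assumptions on $g$ now give $\log N(\epsilon,K_t)\asymp g(\epsilon)$. By Theorem \ref{thm:sat}, the pressure of $\{x\mid\cA_x=K_t\}$ is at least $(1-t)P_X(\varphi)+t\min\varphi$. Let $t\to0$.
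\end{proof}

\subsection{Large intersections}
In this subsection $X$ is a mixing subshift of finite type and $\varphi$ is H\"older continuous. For $t<P_X(\varphi)$, let $\mathcal G^t$ be the class of $G_\delta$ sets that \cite[Definition 3.1]{NZ} associates with the pressure of $\varphi$. We use two of its properties \cite[Theorems 3.2 and 3.4, Lemma 4.1]{NZ}. First, $\mathcal G^t$ is closed under countable intersections, and its members have pressure at least $t$. Second, let $\mathcal J$ be a sequence of ergodic measures such that the infimum of their free energies exceeds $t$. Then the set of $x$ for which $\cA_x$ contains the convex hull of $\mathcal J$ belongs to $\mathcal G^t$.

\begin{cor}
The set $E_{\max}$ contains a member of $\mathcal G^t$ for every $t<P_X(\varphi)$. For $0<\theta\le\theta_*$, the set $\{\ue\ge\theta\}$ contains a member of $\mathcal G^t$ for every $t<P_{E(\theta)}(\varphi)$, and for no $t>P_{E(\theta)}(\varphi)$.
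\end{cor}

\begin{proof}
Let $\eta>0$ and $t<t'<P_X(\varphi)-\eta$. Every invariant measure is a limit of ergodic measures whose entropies converge to its entropy \cite{EKW}. So there is a sequence $\mathcal J$ of ergodic measures of free energy greater than $t'$ whose closure contains $K_\varphi(\eta)$. Hence $\{x\mid\cA_x\supset K_\varphi(\eta)\}$ contains a member of $\mathcal G^t$. Take $\eta$ small for $E_{\max}$, and $\eta=L_\varphi(\theta)$ for $\{\ue\ge\theta\}$. The last assertion follows from \eqref{eq:loss}.
\end{proof}

\section{Proof of Theorem \ref{thm:sqrt}}\label{s:1}

\subsection{Loops}
We begin with the classical description of $m$ by returns to the synchronizing word. A \emph{loop} is a non-empty word $u$ such that $u\omega\in\cL$ and $\omega$ occurs in $u\omega$ exactly twice, as a prefix and as a suffix. Every bi-infinite concatenation of loops is admissible, and the occurrences of $\omega$ in it begin exactly where the loops begin. A finite concatenation $w$ of loops determines its loops, since they can be read from the occurrences of $\omega$ in $w\omega$.

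Let $(U_i)_{i\in\mathbb Z}$ be a stationary process of loops with $\bar\ell=\E|U_0|<\infty$. Since there are at most $\kappa^\ell$ loops of length $\ell$, we have $H(U_0)<\infty$. The tower over this process gives a measure $\mu\in\cP_f(X)$, for which $\bar\ell\,\mu[v]$ is the expected number of occurrences of $v$ in $\cdots U_{-1}U_0U_1\cdots$ that end in $U_0$. By stationarity, one may equally count those that begin in $U_0$. Abramov's formula reads
\begin{equation}\label{eq:abramov}
h_\mu=H(U_0\mid U_{-1},U_{-2},\dots)/\bar\ell .
\end{equation}
Since $m$ is ergodic and $m[\omega]>0$, it arises in this way, by inducing its natural extension on $[\omega]$. The law of $U_0$ is then $p(u)=m[u\omega]/m[\omega]>0$.

For a letter $a$ and a word $w$ with $\mu[w]>0$, we write $\mu(a|w)=\mu[wa]/\mu[w]$.

\begin{lem}\label{lem:markov}
The loops of $m$ are independent. If $w$ contains $\omega$ and $vw\in\cL$, then $m(\cdot|vw)=m(\cdot|w)$.
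\end{lem}

\begin{proof}
Replacing the loops of $m$ by independent loops with law $p$ does not change $\bar\ell$ and does not decrease the entropy in \eqref{eq:abramov}. By uniqueness, the resulting measure is $m$. Thus, given an occurrence of $\omega$, the letters that precede it are independent of those that follow. That is, $m[v\omega v']\,m[\omega]=m[v\omega]\,m[\omega v']$ for all $v,v'$. Hence $m(a|v\omega v')=m(a|\omega v')$ whenever $v\omega v'\in\cL$, which implies the second claim.
\end{proof}

\subsection{The lower bound}
We perturb the law of the next loop by an amount that depends on the last $n$ letters and on the loop before them. The perturbation is balanced so that the frequencies of words of length $n$ do not change.

Since $h>0$, there are two distinct loops $u^+$ and $u^-$. Fix a function $\xi$ on the set of loops which vanishes off $\{u^+,u^-\}$ and satisfies
\[
|\xi|\le1,\qquad\xi(u^+)>0,\qquad\sum_up(u)\xi(u)=0 .
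\]
For a finite concatenation $w$ of loops, let $p(w)$ be the product of their probabilities. Let $\mathcal W_n$ be the set of such concatenations of length $n$. For $n>|\omega|+2\tau$, it contains the distinct words $\langle v\rangle_\omega$ with $v\in\cL_{n-|\omega|-2\tau}$. Hence
\begin{equation}\label{eq:Wn}
\#\mathcal W_n\ge ce^{nh}.
\end{equation}

Fix such an $n$, a number $0<\delta\le1$ and a function $\sigma:\mathcal W_n\to\{-1,1\}$. Put $\sigma(w)=0$ if $|w|<n$. A \emph{context} is a pair $(u_0,w)$, where $u_0$ is a loop, $w$ is a possibly empty concatenation of loops, and $|w|\le n<|u_0w|$. Every string of loops of total length greater than $n$ ends with exactly one context. We define a Markov chain on contexts. From $(u_0,w)$, choose a loop $u$ with probability
\begin{equation}\label{eq:transition}
p(u)\big(1+\delta\,\sigma(w)\,\xi(u_0)\,\xi(u)\big),
\end{equation}
and move to the context with which $u_0wu$ ends. By the choice of $\xi$, this is a probability distribution in $u$.

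If $\delta$ is replaced by $0$, the distribution $p(u_0)p(w)$ on contexts is stationary, because it is the law of the final context of a left-infinite sequence of independent loops. Start the perturbed chain from the same distribution. The triple $(u_0,w,u)$ then has law
\begin{equation}\label{eq:triple}
p(u_0)p(w)p(u)\big(1+\delta\,\sigma(w)\,\xi(u_0)\,\xi(u)\big).
\end{equation}
If $|w|<n$, the perturbation vanishes. If $|w|=n$, then $u_0$ ranges over all loops, and the perturbation vanishes after summing over $u_0$. Consequently, any function of the triple that does not depend on $u_0$ when $|w|=n$ has the same law as in the unperturbed chain. This applies to:
\begin{itemize}
\item the next context, since $|w|=n$ implies $|wu|>n$;
\item the pair formed by the last $n$ letters of $u_0w$ and the loop $u$.
\end{itemize}
By the first item, $p(u_0)p(w)$ is stationary for the perturbed chain. The loops chosen by the stationary chain form a stationary process $(U_i)_{i\in\mathbb Z}$, and the state of the chain is always the final context of the loops chosen so far. By the second item, $U_0$ has law $p$, so $\bar\ell$ is unchanged. Let $\mu_\sigma\in\cP_f(X)$ be the corresponding measure. The second item also shows that $\mu_\sigma[v]=m[v]$ for all $v\in\cL_n$. Therefore $d(\mu_\sigma,m)\le B\beta^{-n}$.

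The relative entropy of \eqref{eq:transition} with respect to $p$ is at most the $\chi^2$-divergence, which is at most $\delta^2$. Since $U_0$ has law $p$, the mean of this relative entropy over contexts equals $H(p)-H(U_0\mid U_{-1},U_{-2},\dots)$. By \eqref{eq:abramov} and Lemma \ref{lem:markov},
\[
h_{\mu_\sigma}\ge(H(p)-\delta^2)/\bar\ell\ge h-\delta^2 .
\]

For $w\in\mathcal W_n$, the occurrences of the word $u^+wu^+\omega$ correspond exactly to those of the string of loops $u^+wu^+$. So \eqref{eq:triple} gives
\[
\mu_\sigma[u^+wu^+\omega]=m[u^+wu^+\omega]\,\big(1+\delta\,\sigma(w)\,\xi(u^+)^2\big).
\]
These words are distinct and have length $n+2|u^+|+|\omega|$. If $\sigma$ and $\sigma'$ differ on at least a quarter of $\mathcal W_n$, then \eqref{eq:gibbs}, \eqref{eq:scales} and \eqref{eq:Wn} give $d(\mu_\sigma,\mu_{\sigma'})\ge c\delta\beta^{-n}$.

We conclude with the Gilbert--Varshamov argument, as in \cite[Section 1.3]{BB}. Let $M=\#\mathcal W_n$. By Hoeffding's inequality, a Hamming ball of radius $M/4$ in $\{-1,1\}^M$ has at most $2^Me^{-M/8}$ points. So a maximal family of functions $\sigma$ at mutual Hamming distances at least $M/4$ has at least $e^{M/8}$ members. The corresponding measures form the set $F_{n,\delta}$, and (1) is proved.

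Now let $0<s\le h$ and $\delta=\sqrt{s/(1+h)}$. For small $\epsilon$, let $n$ be the largest integer with $2\epsilon<c\delta\beta^{-n}$. An $\epsilon$-ball contains at most one point of $F_{n,\delta}\subset K_0(s)$, so
\[
\log N(\epsilon,K_0(s))\ge c\beta^{nD}\ge c\,(\sqrt s/\epsilon)^D .
\]
This is the lower bound in (2).

\subsection{The upper bound}
The case $s=0$ is trivial, so let $0<s\le h$. Let $\cL_j'$ be the set of words in $\cL_j$ that contain $\omega$. If $w\in\cL_j\setminus\cL_j'$ and $x\in[w]$, then $\delta_x^j[\omega]\le|\omega|/j$. Applying \eqref{eq:atypical} to $F=\{\mu\mid\mu[\omega]\le m[\omega]/2\}$, we find $h'\in(0,h)$ with
\begin{equation}\label{eq:nosync}
\#(\cL_j\setminus\cL'_j)\le Ce^{jh'}.
\end{equation}
For $\mu\in K_0(s)$ and $j\ge0$, define a vector $v_j^\mu\in\mathbb R^{\cL_{j+1}}$ by
\[
v^\mu_j(wa)=\mu[wa]-\mu[w]\,m(a|w).
\]
Its $\ell^1$ norm, denoted by $|v_j^\mu|$, is at most $2$.

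\begin{lem}\label{lem:pinsker}
For all $\mu\in K_0(s)$ and $j\ge0$ we have $\sum_{w\in\cL_j'}\sum_a|v_j^\mu(wa)|\le\sqrt{2s}$.
\end{lem}

\begin{proof}
Put $I(w)=\mu[w]\,\KL(\mu(\cdot|w)\,\|\,m(\cdot|w))\ge0$, with $I(w)=0$ if $\mu[w]=0$. By the chain rule, \eqref{eq:gibbs} and the inequality $-\sum_{w\in\cL_k}\mu[w]\log\mu[w]\ge kh_\mu$,
\[
\sum_{i=0}^{k-1}\sum_{w\in\cL_i}I(w)=\sum_{w\in\cL_k}\mu[w]\log\frac{\mu[w]}{m[w]}\le ks+\log Q .
\]
Let $w\in\cL_j'$ and $i\ge j$. Since $\mu$ is invariant, $\mu(\cdot|w)$ is the average of the distributions $\mu(\cdot|uw)$ over $|u|=i-j$, with weights $\mu[uw]/\mu[w]$. By Lemma \ref{lem:markov} and the convexity of relative entropy, $I(w)\le\sum_{|u|=i-j}I(uw)$. Therefore
\[
(k-j)\sum_{w\in\cL_j'}I(w)\le ks+\log Q .
\]
Letting $k\to\infty$ gives $\sum_{w\in\cL_j'}I(w)\le s$. By Pinsker's inequality, $\sum_a|v_j^\mu(wa)|\le\sqrt{2\mu[w]I(w)}$, and the Cauchy--Schwarz inequality completes the proof.
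\end{proof}

For $\mu,\nu\in K_0(s)$, the definition of these vectors gives $\|\mu-\nu\|_{j+1}\le\|\mu-\nu\|_j+|v_j^\mu-v_j^\nu|$. Since $\|\mu-\nu\|_0=0$, it follows from \eqref{eq:scales} that
\[
d(\mu,\nu)\le C\sum_{j\ge0}\beta^{-j}|v_j^\mu-v_j^\nu| .
\]
Fix $J\ge0$ with $\beta^{-J}\le\sqrt s$. We apply Lemma \ref{lem:quant} twice. For the coordinates $wa$ with $w\in\cL_j'$, we use $R=\sqrt{2s}$ and depth $n$, as Lemma \ref{lem:pinsker} allows. For the other coordinates, we use $R=2$ and depth $n+J$. By \eqref{eq:gibbs} and \eqref{eq:nosync}, the common refinement of the two partitions gives
\[
\log N\big(C\sqrt s\,\beta^{-n},K_0(s)\big)\le Ce^{nh}+Ce^{(n+J)h'}\qquad(n\ge0).
\]
For fixed $s$ and large $n$, the right side is at most $2C\beta^{nD}$. Since $N(\epsilon,K_0(s))$ is monotone in $\epsilon$, we obtain $\uT_0(s)\le C\sqrt s$. This completes the proof of Theorem \ref{thm:sqrt}.\qed

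\section{Proof of Theorem \ref{thm:reduction}}\label{s:2}

For $S\subset\cL_n$ and a signed measure $\lambda$, we write
\[
[S]=\bigcup_{w\in S}[w],\qquad\|\lambda\|_{n,S}=\sum_{w\in\cL_n\setminus S}|\lambda[w]| .
\]

\subsection{Preliminary lemmas}
The first lemma says that a small proportion of the words can be ignored when computing types, however much mass these words carry. Some care is needed because the centers of the covering balls must be probability measures.

\begin{lem}\label{lem:compare}
Let $R\ge1$ and $0<\delta<1$. There are $\gamma>0$ and integers $n=n(\epsilon)$, tending to infinity as $\epsilon\to0$, such that the following holds for all sufficiently small $\epsilon$. Let $0\le t\le R$, let $K,K'\subset\cP(X)$ be non-empty, and let $S\subset\cL_n$ satisfy $\#S\le\gamma e^{nh}$. If for each $\mu\in K$ there is $\nu\in K'$ with $\|\mu-t\nu\|_{n,S}\le\gamma$, then
\[
\log N(\epsilon,K)\le\log N\Big(\frac{\epsilon}{t+\delta},K'\Big)+\delta\epsilon^{-D}.
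\]
\end{lem}

\begin{proof}
Put $\epsilon_1=\epsilon/(t+\delta)$ and $\rho=\delta\epsilon/(3R+3)$, so that $t\epsilon_1+3\rho\le\epsilon$. Let $n$ be the least integer with $B\beta^{-n}\le\rho$. In this proof, $C'$ denotes constants that may also depend on $R$ and $\delta$. Thus $\beta^n\le C'/\epsilon$. An integer $J\ge1$ and the number $\gamma$ will be chosen at the end, and we take $\epsilon$ so small that $n\ge J$. Let $Y$ be the union of the cylinders of length $n-J$ that meet $[S]$. Fix a minimal cover of $K'$ by $\epsilon_1$-balls.

Given $\mu\in K$, take $\nu$ as in the hypothesis, a center $q$ of the cover with $d(q,\nu)\le\epsilon_1$, and an optimal coupling $\pi(dx,dy)$ of $q$ and $\nu$. Choose positive measures $\mu'\le\mu$ and $\nu'\le t\nu$ with
\[
\mu'[w]=\nu'[w]=\min\{\mu[w],t\nu[w]\}\qquad(w\in\cL_n).
\]
Write $\nu'=\chi\cdot t\nu$ with $0\le\chi\le1$. Let $q'$ and $q''$ be the first marginals of $t\chi(y)\pi$ and $t(1-\chi(y))\pi$, so that $q'+q''=tq$. The measures $q'$, $\nu'$ and $\mu'$ have equal mass. Hence
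\[
\hat\mu=q'+(\mu-\mu')
\]
is a probability measure, and
\begin{equation}\label{eq:hat}
d(\mu,\hat\mu)\le\|\mu'-\nu'\|+\|\nu'-q'\|\le\rho+t\epsilon_1 .
\end{equation}
Moreover, $\hat\mu=tq+\lambda$, where $\lambda=(\mu-\mu')-q''$ has total variation at most $1+R$.

We now count the possible $\lambda$. By hypothesis, $\mu-\mu'$ and $t\nu-\nu'$ together have mass at most $\gamma$ outside $[S]$. The measure $t(1-\chi(y))\pi$ couples $q''$ with $t\nu-\nu'$ at cost at most $t\epsilon_1\le\epsilon$, and the distance from $X\setminus Y$ to $[S]$ is at least $\beta^{J-n}$. By Markov's inequality,
\[
|\lambda|(X\setminus Y)\le\gamma+\epsilon\beta^{n-J}\le\gamma+C'\beta^{-J}.
\]
By Lemma \ref{lem:ball}, the restrictions $\lambda|_{X\setminus Y}$ can be divided into at most $e^{M_1}$ sets of diameter at most $\rho$, where
\[
M_1=C'(\gamma+\beta^{-J})^D\epsilon^{-D}.
\]

For the restrictions $\lambda|_Y$, we use \eqref{eq:scales} and Lemma \ref{lem:quant} with radius $1+R$ and depth $n+J'$. Here $J'\ge0$ depends only on $R$ and the metric space $X$, and is so large that the resulting diameters are at most $B\beta^{-n}\le\rho$. For $j\le n+J'$, the number of cylinders of length $j$ that meet $Y$ is at most $\min\{Qe^{jh},\kappa^{J+J'}\gamma e^{nh}\}$. So we obtain at most $e^{M_2}$ sets, where
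\[
M_2=C'\epsilon^{-D}\sum_{i\ge0}(i+1)\min\{Qe^{-ih},\kappa^{J+J'}\gamma\}.
\]
For fixed $J$, this series tends to $0$ as $\gamma\to0$, by dominated convergence. Choosing first $J$ large and then $\gamma$ small, we get $M_1+M_2\le\delta\epsilon^{-D}$.

Divide $K$ into classes according to the center $q$ and the two sets that contain $\lambda|_{X\setminus Y}$ and $\lambda|_Y$. There are at most $N(\epsilon_1,K')\exp(\delta\epsilon^{-D})$ classes. If $\mu$ and $\mu_0$ are in the same class, then $d(\hat\mu,\hat\mu_0)\le2\rho$, and \eqref{eq:hat} gives $d(\mu,\hat\mu_0)\le t\epsilon_1+3\rho\le\epsilon$. So each class lies in one $\epsilon$-ball of $\cP(X)$.
\end{proof}

The second lemma provides measures of nearly maximal free energy that are carried by such a small set of words.

\begin{lem}\label{lem:thin}
For every continuous $\varphi$ and every $\zeta>0$, there is $\mu_*\in K_\varphi(\zeta)$ such that $\#\{w\in\cL_n\mid\mu_*[w]>0\}=o(e^{nh})$.
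\end{lem}

\begin{proof}
Fix $z\in\cL$ containing $\omega$ with $e^{h|z|}>Q$. Let $V$ be a random word in $\cL_r$ whose probabilities are proportional to $e^{\Phi(v)}$. Then
\[
H(V)+\E\Phi(V)=\log\sum_{v\in\cL_r}e^{\Phi(v)}=rP_X(\varphi)+o(r).
\]
Let $\mu_*$ be the block measure of $\langle V\rangle_z$, a word of length $\ell=r+|z|+2\tau$. We have $\ell h_{\mu_*}=H(V)$ and, by uniform continuity, $\ell\int\varphi\,d\mu_*=\E\Phi(V)+o(r)$. Hence $\mu_*\in K_\varphi(\zeta)$ if $r$ is large. The measure $\mu_*$ charges at most $\ell(Qe^{rh})^{n/\ell+2}$ words of length $n$, and $Qe^{rh}<e^{\ell h}$.
\end{proof}

\subsection{Key lemma}
We now extract from an arbitrary invariant measure the part that is visible at the rate $\epsilon^{-D}$, and bound its cost in terms of the deficit.

\begin{lem}\label{lem:key}
Let $\varphi$ be continuous and $\zeta>0$. There are sets $S_n\subset\cL_n$ with $\#S_n=o(e^{nh})$ and numbers $\gamma_n\to0$ such that the following holds for all large $n$. For each $\mu\in\cP_f(X)$ there are $t\in[0,1]$ and $\nu\in\cP_f(X)$ with
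\begin{enumerate}
\item[(a)] $d(\nu,m)\le\zeta$;
\item[(b)] $t\,(\Delta(\varphi)+h-h_\nu)\le\df_\varphi(\mu)+\zeta$;
\item[(c)] $\|\mu-t\nu\|_{n,S_n}\le\gamma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The sets $S_n$.} Choose $\zeta'\in(0,\zeta/2)$ such that $\int\varphi\,d\lambda\le\int\varphi\,dm+\zeta/2$ for all $\lambda\in\cP(X)$ with $d(\lambda,m)<\zeta'$. Put $r=\lfloor n^{1/2}\rfloor$. Call $u\in\cL_r$ \emph{typical} if $d(\delta_x^r,m)<\zeta'$ for all $x\in[u]$, and \emph{atypical} otherwise. By \eqref{eq:atypical}, there are $O(e^{rh'})$ atypical words, for some $h'<h$.

Fix an admissible word $z$ of length $\lfloor n^{1/4}\rfloor$ that begins with $\omega$. Put $b=|z|+2\tau$, so that $b/r\to0$. Let $S_n$ be the set of words in $\cL_n$ that contain $z$ or contain an atypical word. By invariance and \eqref{eq:gibbs},
\[
m([S_n])=O\big(ne^{-h|z|}+ne^{-(h-h')r}\big)\to0 .
\]
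Using \eqref{eq:gibbs} again, we get $\#S_n=o(e^{nh})$.

\smallskip
\emph{The measure $\nu$.} Let $T=nr$ and let $x$ be a random point with law $\mu$. Cut $x_1\cdots x_T$ into $n$ blocks $u_1,\dots,u_n$ of length $r$, and let $\Lambda$ be the set of indices of the typical blocks. The maximal strings of consecutive typical blocks form words $v_1,\dots,v_k$, which we call \emph{runs}. Put
\[
W=\langle v_1\rangle_z\cdots\langle v_k\rangle_z .
\]
Its length $\ell_\Lambda=r\,\#\Lambda+kb$ depends only on $\Lambda$. For each non-empty value of $\Lambda$ of positive probability, let $\nu_\Lambda$ be the block measure of $W$ conditioned on that value. Define $t$, $\bar t$ and $\nu\in\cP_f(X)$ by
\[
t=\frac{\E\,\#\Lambda}{n},\qquad\bar t=\frac{\E\,\ell_\Lambda}{T},\qquad\bar t\,\nu=\frac1T\,\E(\ell_\Lambda\nu_\Lambda).
\]
The empty value of $\Lambda$ contributes zero, and we take $\nu=m$ if $\bar t=0$. Since $k\le\#\Lambda\le n$, we have $0\le\bar t-t\le b/r$. All error terms below are uniform in $\mu$.

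\smallskip
\emph{Proof of (a).} If $\bar t>0$, then $\nu$ is an average of measures $\delta_y^{\ell_\Lambda}$, where $y$ begins with $W$. Typical blocks fill a proportion at least $1-b/r$ of $W$. By the convexity of $d(\cdot,m)$, we get $d(\nu,m)\le\zeta'+Bb/r$. This is at most $\zeta$ for large $n$.

\smallskip
\emph{Proof of (b).} The word $x_1\cdots x_T$ is determined by $\Lambda$, $W$ and the list $A=(u_i)_{i\notin\Lambda}$. Since entropy is affine, $H(W\mid\Lambda)=\E(\ell_\Lambda h_{\nu_\Lambda})=T\bar t\,h_\nu$. Thus
\[
Th_\mu\le H(x_1\cdots x_T)\le n\log2+T\bar t\,h_\nu+H(A\mid\Lambda).
\]
By invariance and the choice of $\zeta'$,
\[
T\int\varphi\,d\mu\le\E\sum_{i=1}^n\Phi(u_i)\le Tt\Big(\int\varphi\,dm+\frac\zeta2\Big)+\E\sum_{i\notin\Lambda}\Phi(u_i).
\]
Apply the inequality $\sum_jp_j(a_j-\log p_j)\le\log\sum_je^{a_j}$ to the conditional law of $A$ given $\Lambda$, and take expectations. This gives
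\[
H(A\mid\Lambda)+\E\sum_{i\notin\Lambda}\Phi(u_i)\le n(1-t)\log\sum_{u\in\cL_r}e^{\Phi(u)}=T(1-t)\big(P_X(\varphi)+o(1)\big).
\]
Combining the three estimates and dividing by $T$, we obtain
\[
h_\mu+\int\varphi\,d\mu\le t\Big(h_\nu+\int\varphi\,dm\Big)+(1-t)P_X(\varphi)+\frac\zeta2+o(1).
\]
Since $P_X(\varphi)-\int\varphi\,dm=\Delta(\varphi)+h$, this implies (b) for large $n$.

\smallskip
\emph{Proof of (c).} A \emph{window} is an interval of $n$ consecutive positions in a sequence. We call it \emph{good} if the word that it carries is not in $S_n$. For $w\in\cL_n$, let $T\alpha(w)$ be the expected number of windows that carry $w$ and lie inside one of the runs. We compare both $\mu$ and $\bar t\nu$ with $\alpha$.

The number $T\mu[w]$ is the expected number of windows of $x$ that carry $w$ and begin in $\{1,\dots,T\}$. So $\mu[w]\ge\alpha(w)$, and we must count the good windows that are not inside a run. Fewer than $n$ windows extend beyond $T$. In any other good window, all complete blocks are typical. They belong to one run, whose length exceeds $n-2r$. If the window is not inside this run, it overhangs one of its ends by fewer than $r$ letters. Each such run accounts for at most $2r$ of these windows, and there are at most $T/(n-2r)$ such runs. Therefore
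\[
\sum_{w\notin S_n}|\mu[w]-\alpha(w)|\le\frac1r+\frac{2r}{n-2r}.
\]

Next, follow $W$ by further copies of itself that are independent conditionally on $\Lambda$. Then $T\bar t\,\nu[w]$ is the expected number of windows of this sequence that carry $w$ and begin in $W$. So $\bar t\,\nu[w]\ge\alpha(w)$. A good window does not contain $z$. If it begins in $\langle v_j\rangle_z$, it therefore lies inside $\langle v_j\rangle_z\,z$. If it is not inside $v_j$, then it begins in the $|z|+\tau$ positions before $v_j$ or ends in the $|z|+\tau$ positions after $v_j$. There are at most $2bk\le2bn$ such windows, so
\[
\sum_{w\notin S_n}|\bar t\,\nu[w]-\alpha(w)|\le\frac{2b}{r}.
\]
Since $|\bar t-t|\le b/r$, assertion (c) holds with $\gamma_n=(1+3b)/r+2r/(n-2r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}

We begin with (1). Choose $\zeta>0$ with $t(\Delta+s)+3\zeta\le\eta$, and take $\mu_*\in K_\varphi(\zeta)$ from Lemma \ref{lem:thin}. Apply Lemma \ref{lem:key} to the zero potential, with a tolerance that is at most $\zeta$ and is so small that (a) implies $|\int\varphi\,d\nu-\int\varphi\,dm|\le\zeta$. For large $n$ and each $\mu\in K_0(s)$, we obtain $t'\in[0,1]$ and $\nu\in\cP_f(X)$ with
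\[
t'(h-h_\nu)\le s+\zeta,\qquad\df_\varphi(\nu)\le\Delta+h-h_\nu+\zeta,\qquad\|\mu-t'\nu\|_{n,S_n}\le\gamma_n .
\]
The measure $\tilde\mu=tt'\nu+(1-tt')\mu_*$ belongs to $K_\varphi(\eta)$, because
\[
\df_\varphi(\tilde\mu)\le tt'(\Delta+h-h_\nu+\zeta)+\zeta\le t(\Delta+s)+3\zeta .
\]
Let $S_n'$ be the union of $S_n$ and the set of words of length $n$ charged by $\mu_*$. Then $\#S_n'=o(e^{nh})$ and $\|\mu-t^{-1}\tilde\mu\|_{n,S_n'}\le\gamma_n$. Fix $\delta\in(0,1)$. Lemma \ref{lem:compare} with $R=t^{-1}$ gives, for all small $\epsilon$,
\[
\log N(\epsilon,K_0(s))\le\log N\Big(\frac{\epsilon}{t^{-1}+\delta},K_\varphi(\eta)\Big)+\delta\epsilon^{-D}.
\]
Multiplying by $\epsilon^D$ and taking upper limits, we get
\[
\uT_0(s)^D\le(t^{-1}+\delta)^D\,\uT_\varphi(\eta)^D+\delta .
\]
Taking lower limits gives the same inequality for $\lT_0$ and $\lT_\varphi$. Letting $\delta\to0$ proves (1).

By (1), $\uT_\varphi(\eta)\ge\Psi_\Delta(\eta')$ whenever $0<\eta'<\eta$. Since $\Psi_\Delta$ is continuous, $\uT_\varphi(\eta)\ge\Psi_\Delta(\eta)$.

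For the reverse inequality, fix $\zeta>0$ and $\delta\in(0,1)$. Let $\gamma$ and $n=n(\epsilon)$ be given by Lemma \ref{lem:compare} with $R=1$. Apply Lemma \ref{lem:key} to $\varphi$ and $\zeta$, and take $\epsilon$ so small that $\gamma_n\le\gamma/2$ and $\#S_n\le\gamma e^{nh}$. For $\mu\in K_\varphi(\eta)$, let $t$ and $\nu$ be as in that lemma. Round $t$ down to a multiple $t'$ of $\gamma/2$. Round $h-h_\nu$ up to an element $s'$ of the finite set $(\zeta\mathbb Z\cap[0,h])\cup\{h\}$. Then
\[
\nu\in K_0(s'),\qquad\|\mu-t'\nu\|_{n,S_n}\le\gamma,\qquad t'(\Delta+s')\le\eta+2\zeta .
\]
Let $\Gamma$ be the set of all pairs of grid values $(t',s')\in[0,1]\times[0,h]$ that satisfy the last inequality. It is finite and does not depend on $\epsilon$. Divide $K_\varphi(\eta)$ according to the pair $(t',s')$, and apply Lemma \ref{lem:compare} to each non-empty part. We obtain
\[
\log N(\epsilon,K_\varphi(\eta))\le\log\#\Gamma+\max_{(t',s')\in\Gamma}\log N\Big(\frac{\epsilon}{t'+\delta},K_0(s')\Big)+\delta\epsilon^{-D}.
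\]
Multiplying by $\epsilon^D$ and letting $\epsilon\to0$ gives
\[
\uT_\varphi(\eta)^D\le\max_{(t',s')\in\Gamma}\big((t'+\delta)\,\uT_0(s')\big)^D+\delta\le\big(\Psi_\Delta(\eta+2\zeta)+\delta\,\uT_0(h)\big)^D+\delta .
\]
Letting $\delta\to0$ and then $\zeta\to0$, we conclude that $\uT_\varphi(\eta)\le\Psi_\Delta(\eta)$. This proves (2).\qed

\end{document}
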